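\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{{\cal H}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\NN}{{\cal N}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{frontmatter}
\title{Perturbations beyond all orders for the many-body Coulomb problem on de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-relativistic system of any number of charged particles is studied in the Schr\"odinger picture on de Sitter space-time with Hubble constant $\omega$. A bound state with ionization energy $I$ is shown to become a resonance of width at most $e^{-\pi(I-o(1))/\omega}$. When the lowest threshold consists of two fragments, the leading term of the width is derived rigorously, with its prefactor. The prefactor is proved to be non-zero for the ground states of He, H$^-$, H$_2^+$ and Ps$^-$, and for all but finitely many levels of each angular momentum of every neutral atom. The large orders of the perturbation series are obtained as a consequence.
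\end{abstract}
\end{frontmatter}

\section{Introduction}

Our aim is to find the effect of the de Sitter expansion on an atom or a molecule with any number of particles. Does such a system stay bound, and if not, at what rate does it break up?

In the Schr\"odinger picture of Cot\u aescu \cite{cot} the gravitational coupling is the Hubble constant $\omega$ times the generator of dilatations. Pop \cite{pop} treated this term as a perturbation of the hydrogen atom, found that the first order vanishes, and evaluated the second order numerically. Curvature shifts of one-electron levels are also derived in \cite{parker,moradi}, and Veko et al.\ \cite{veko} estimated the decay of hydrogen by the WKB method. Volovik \cite{vol1,vol2} argued from semiclassical trajectories that a composite object with binding energy $I$ decays at a rate proportional to $e^{-\pi I/\omega}$, as in a bath at twice the Gibbons-Hawking temperature. Related results are \cite{max} for two bodies and \cite{bros} for first order field theory. Volovik's argument leaves out the interaction of the constituents and does not give the prefactor.

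The closest rigorous results known to us concern other perturbations. Harrell and Simon \cite{hs} proved width formulas for problems that reduce to ordinary differential equations. For many electrons in an electric field, existence of resonances and exponential upper bounds on the widths are proved in \cite{herbst,sigal}, and a formal theory of the prefactor is given in \cite{tol}.

We prove here Volovik's law for the many-body Coulomb problem, which is not separable, in the sharp form (\ref{width}) below. For one electron this formula is what the radial WKB method gives. The new result is the case of several interacting particles. We use the hyperradius of Macek \cite{macek} as the tunnelling coordinate, since the gravitational term depends on it alone, and we estimate all the non-adiabatic couplings.

The second section fixes the equation and states the results. The third constructs the resonances and gives their second order shifts. The width is derived in the fourth section. The fifth deals with the positivity of the prefactor and with the large orders, and the last one contains our conclusions.

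\section{Preliminaries}

We put $\hbar=1$ and consider particles $0,1,\dots,N$ with masses $M_j$ and charges $q_j$. Our model is the sum of the one-particle Hamiltonians of \cite{cot,pop},
\[
-\frac{1}{2M_j}\Delta_j-i\omega\Big(\vec x_j\cdot\vec\partial_j+\frac32\Big),
\]
and of the Coulomb energy $V=\sum_{i<j}q_iq_j/|\vec x_i-\vec x_j|$. The centre of mass separates and is removed. Alternatively, particle $0$ may be a nucleus fixed at the origin. The configuration space $X$ has dimension $d=3N$ and carries the metric $|x|^2=\sum M_j\vec x_j^{\,2}$. The Hamiltonian is $\HH+\omega D$, where $\HH=-\frac12\Delta+V$ and $D=-i(x\cdot\nabla+d/2)$. Completing the square we get
\begin{equation}\label{gauge}
e^{i\omega|x|^2/2}(\HH+\omega D)e^{-i\omega|x|^2/2}=\HH-\tfrac12\omega^2|x|^2 .
\end{equation}
Wave functions carry spin and obey the statistics of the particles. We fix the total orbital angular momentum $L$.

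For a partition $a$ of the particles into clusters, write $x=x^a+x_a$, where $x^a$ describes the internal motion of the clusters and $x_a$ the motion of their centres. Let $\HH^a$ be the internal Hamiltonian of the clusters, with the statistics imposed inside each cluster and no restriction on angular momentum. Let $\varepsilon_a$ be the bottom of its spectrum. We denote by $\Sigma$ and $\Sigma_3$ the minima of $\varepsilon_a$ over partitions with at least two and at least three clusters ($\Sigma_3=\infty$ if $N=1$). For two clusters with total charges $Q_1,Q_2$ and reduced mass $\mu_a$ we put $Z_a=-Q_1Q_2\sqrt{\mu_a}$. The sharp formula needs the following condition.

\medskip
\noindent{\bf (T)} {\it $\Sigma<\Sigma_3$, and $Z_a$ has the same value $Z_*$ for all two-cluster partitions with $\varepsilon_a=\Sigma$.}
\medskip

By Zhislin's theorem \cite{zh}, a fixed nucleus of charge $Z$ binds $k$ electrons whenever $k<Z+1$. Hence (T) holds for every neutral atom and positive ion, with $Z_*=Z-N+1$ in atomic units. It also holds for H$^-$, Ps$^-$ and H$_2^+$ with moving protons, where $\Sigma<0=\Sigma_3$ and $Z_*=0$.

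Throughout, $E_0<\Sigma$ is an eigenvalue of $\HH$ with angular momentum $L$, and
\[
I=\Sigma-E_0,\qquad \kappa=\sqrt{2I},\qquad \nu=Z_*/\kappa .
\]
Resonances are defined by complex dilatation. For small $\varphi>0$ and $\im g\ge0$ let
\begin{equation}
\HH_\varphi(g)=\HH_\varphi-\tfrac12 g e^{2i\varphi}|x|^2,\qquad
\HH_\varphi=-\tfrac12e^{-2i\varphi}\Delta+e^{-i\varphi}V .
\end{equation}
The resonances are the eigenvalues $E$ of $\HH_\varphi(\omega^2)$, and their widths are $\Gamma=-2\im E$.

We use the following known facts \cite{rs,cfks,bc,simon}. The potential $V$ is bounded from the Sobolev space $H^1$ to $L^2$ (Hardy). The essential spectrum of $\HH$ lies in $[\Sigma,\infty)$, and that of a two-cluster $\HH^a$ lies in $[\Sigma_3,\infty)$ (HVZ theorem). The operator $\HH_\varphi$ has no spectrum in the open upper half-plane, and $E_0$ is an isolated semisimple eigenvalue of it (Balslev-Combes). The corresponding eigenvectors are the analytic dilatations of those of $\HH$, and they decay exponentially (Combes-Thomas). For $c\notin(-\infty,0]$ the operator $-\Delta+c|x|^2$ is closed on $H^2\cap{\rm Dom}(|x|^2)$ and has compact resolvent. The same is then true of $\HH_\varphi(g)$ for $g\neq0$, and its eigenvalues do not depend on $\varphi$.

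We shall prove four statements, in which $\omega\to0^+$.

\medskip
\noindent{\bf (A)} {\it The resonances near $E_0$, counted with multiplicity, are
\begin{equation}\label{shift}
E=E_0-\tfrac12 s_j\,\omega^2+O(\omega^4),
\end{equation}
where $s_j$ are the eigenvalues of the matrix of $|x|^2$ in the eigenspace of $E_0$. For every $\epsilon>0$ we have $|\Gamma|\le C_\epsilon e^{-\pi(I-\epsilon)/\omega}$.}

\medskip
\noindent{\bf (B)} {\it Assume (T). The limit
\begin{equation}\label{anc}
\AAA[\psi_0]=\lim_{r\to\infty}r^{-2\nu}e^{2\kappa r}\int_{|x|=r}|\psi_0|^2\,dS
\end{equation}
exists and is a non-negative Hermitian form on the eigenspace of $E_0$. Each resonance in (A) has the width
\begin{equation}\label{width}
\Gamma=\kappa\,\big(\AAA[\psi_0^\omega]+o(1)\big)\Big(\frac{2\kappa}{\omega}\Big)^{2\nu}e^{-\pi I/\omega},
\end{equation}
where $\psi_0^\omega$ is the normalized zeroth order state of the resonance, defined in Section 3.}

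\medskip
\noindent{\bf (C)} {\it Assume (T). For each $L$, the form $\AAA$ is positive definite for all but finitely many levels below $\Sigma$. It is positive definite for the ground state if no species of fermions has more particles than spin states.}

\medskip
\noindent{\bf (D)} {\it Assume (T), and let the rotations and the spin transformations act irreducibly on the eigenspace, so that $\AAA$ is a number. The perturbation series of $\HH+\omega D$ is $E_0+\sum_{k\ge1}e_k\omega^{2k}$, and as $k\to\infty$}
\begin{equation}\label{large}
e_k=-\frac{\kappa}{\pi}\big(\AAA+o(1)\big)(2\kappa)^{2\nu}\,\frac{(2k+2\nu-1)!}{(\pi I)^{2k+2\nu}} .
\end{equation}

We need one consequence of the IMS localization formula \cite{cfks}. Take smooth functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a graph on the particles, form the product of $\chi(|\vec x_i-\vec x_j|/\ell)$ over its edges and of $\tilde\chi(|\vec x_i-\vec x_j|/\ell)$ over the other pairs. Let $J_a^2$ be the sum of the squares of these products over the graphs whose connected components form $a$. Then $\sum J_a^2=1$, $|\nabla J_a|\le C/\ell$, and $J_a$ is symmetric inside each cluster. On its support $|x^a|\le C\ell$, and different clusters are at least $\ell$ apart. Therefore, for $\ell\ge1$,
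\begin{equation}\label{ims}
\HH\ge\sum_a\varepsilon_aJ_a^2-C/\ell .
\end{equation}
In particular $\HH\ge\Sigma-o(1)$ on functions supported outside a large ball.

\section{Perturbations - first and second order}

We first show that, for each small $\varphi$, there are a closed disc ${\cal K}$ centred at $E_0$ and a ball ${\cal B}\subset X$ such that
\begin{equation}\label{ext}
\|\psi\|_{H^2}\le C\|(\HH_\varphi(g)-\lambda)\psi\|+C\|\psi\|_{L^2({\cal B})}
\end{equation}
for $\lambda\in{\cal K}$ and small $g\ne0$ with $\im g\ge0$.

The real part of $\HH_\varphi$ is equivalent, by a real dilatation, to $(\cos^2\varphi/\cos2\varphi)\HH$. For small $\varphi$ we can choose $\eta>0$ with $E_0+2\eta<\Sigma\cos^2\varphi/\cos2\varphi$. Consider the points $\mu=\lambda+\tau e^{i\beta}$ with $\lambda\in{\cal K}$, $\tau\ge0$ and $2\varphi\le\beta\le\pi+2\varphi$. For $\psi$ supported outside a large ball,
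\begin{equation}\label{frozen}
\|(\HH_\varphi-\mu)\psi\|\ge c(1+|\mu|)\|\psi\| .
\end{equation}
For large $|\mu|$ this holds because $\mu$ keeps a positive angle from the ray $e^{-2i\varphi}[0,\infty)$ and $V$ has relative bound zero. For bounded $\mu$ with $\re\mu\le E_0+\eta$ it follows from (\ref{ims}) by taking real parts. If ${\cal K}$ is small, the remaining $\mu$ lie in a compact part of the open upper half-plane, where there is no spectrum.

Now take radial cut-offs $\chi_k$, $k\ge0$, supported in $\big||x|-k\ell\big|\le\ell$, with $\sum\chi_k^2=1$ and derivatives $O(1/\ell)$. Put $\mu_k=\lambda+\frac12ge^{2i\varphi}k^2\ell^2$. On the support of $\chi_k$, $k\ge2$, the operators $\HH_\varphi(g)-\lambda$ and $\HH_\varphi-\mu_k$ differ by at most $C|g|^{1/2}\ell(1+|\mu_k|)$. For large $\ell$ and small $|g|^{1/2}\ell$, (\ref{frozen}) thus gives $\|\chi_k\psi\|\le C\|(\HH_\varphi(g)-\lambda)\chi_k\psi\|$. Summing the squares we find
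\[
\|\psi\|\le C\|(\HH_\varphi(g)-\lambda)\psi\|+C\ell^{-1}\|\psi\|_{H^1}+\|\psi\|_{L^2(|x|\le2\ell)} .
\]
The closedness of the complex oscillator, rescaled by $x\to|g|^{-1/4}x$, gives $\|\psi\|_{H^2}\le C(\|\HH_\varphi(g)\psi\|+\|\psi\|)$ uniformly in small $g$. Fixing $\ell$ large, we obtain (\ref{ext}).

Let $\Pi$ be the Riesz projection of $\HH_\varphi$ at $E_0$, and shrink ${\cal K}$ so that $\HH_\varphi+\Pi-\lambda$ is invertible on it. Then $G=(\HH_\varphi(g)+\Pi-\lambda)^{-1}$ exists for small $g$ and is uniformly bounded from $L^2$ to $H^2$. Otherwise there would be unit vectors $\psi_k$ with $(\HH_\varphi(g_k)+\Pi-\lambda_k)\psi_k\to0$, $g_k\to0$ and $\lambda_k\to\lambda$. They are bounded in $H^2$, and any weak limit is annihilated by $\HH_\varphi+\Pi-\lambda$, so it is zero. Then $\Pi\psi_k\to0$ and $\psi_k\to0$ on ${\cal B}$, which contradicts (\ref{ext}).

By the Weinstein-Aronszajn formula \cite{kato}, the eigenvalues of $\HH_\varphi(g)$ in ${\cal K}$ are the zeros of $\det(1-\Pi G\Pi)$. With $\zeta=E_0+1-\lambda$ and $Y=\frac12e^{2i\varphi}|x|^2$ we have $\zeta G\Pi=\Pi+gGY\Pi$ and $\zeta\Pi G=\Pi+g\Pi YG$. On the range of $\Pi$ this gives
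\begin{equation}\label{matrix}
\zeta(1-\Pi G\Pi)=E_0-\lambda-g\zeta^{-1}\Pi Y\Pi+O(g^2).
\end{equation}
The matrix of $\Pi Y\Pi$ in a dilated orthonormal basis is independent of the dilatation, so it is the Hermitian matrix of $\frac12|x|^2$. Rouch\'e's theorem now gives (\ref{shift}).

An eigenvector $\psi$ of $\HH_\varphi(\omega^2)$ satisfies $\psi=G\Pi\psi$. We normalize it so that $\Pi\psi$ is the dilatation of a unit eigenvector of $\HH$, which we call $\psi_0^\omega$. Then $\psi=\Pi\psi+O(\omega^2)$ in $H^2$. By compactness it is enough to prove the statements on $\Gamma$ along sequences $\omega\to0$ for which $\psi_0^\omega$ tends to some $\psi_0$. We fix such a sequence.

\section{Perturbations - beyond all orders}

\subsection{The radial equation}

Let $r=|x|$ and regard $u(r)=r^{(d-1)/2}\psi(r\,\cdot)$ as a vector in $L^2(S^{d-1})$, with the given statistics and angular momentum. The eigenvalue equation for (\ref{gauge}) becomes
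\begin{equation}\label{radial}
u''=\big(2A(r)-2E-\omega^2r^2\big)u,\qquad A(r)=\frac{\Lambda}{2r^2}+\frac Wr ,
\end{equation}
where $\Lambda=-\Delta_{S^{d-1}}+\frac14(d-1)(d-3)$ and $W$ is the restriction of $V$ to the unit sphere. The eigenvector $\psi$ of Section 3 solves (\ref{radial}) on a complex ray, through $u(\rho e^{i\varphi})=e^{-i\varphi/2}\rho^{(d-1)/2}\psi(\rho\,\cdot)$. We denote by $u_0$ the radial function of $\psi_0$.

We must continue $u$ to real $r$ (compare the deformation lemma of \cite{sz}). With $r=e^s$, $u=r^{1/2}v$ and $B=(\Lambda+\frac14)^{1/2}$, the equation is $v_{ss}=B^2v+Fv$, where $F=2e^sW-2Ee^{2s}-\omega^2e^{4s}$. The operator $FB^{-1}$ is entire in $s$ and uniformly bounded on every left half-plane. On a horizontal segment $[s_1,s_2]$ the vectors $v_\pm=Bv\pm v_s$ satisfy
\begin{align*}
v_-(s)&=e^{-(s-s_1)B}v_-(s_1)-\int_{s_1}^se^{-(s-\sigma)B}Fv\,d\sigma,\\
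v_+(s)&=e^{-(s_2-s)B}v_+(s_2)-\int_s^{s_2}e^{-(\sigma-s)B}Fv\,d\sigma,
\end{align*}
with $Fv=\frac12FB^{-1}(v_++v_-)$. For $s$ in the disc with diameter $[s_1,s_2]$ and straight paths of integration, all the exponentials have norm at most one. If the diameter is small, these equations are a contraction both on the segment and on the bounded holomorphic functions in the disc. Hence $v_\pm$ extend to the disc and are bounded there by $C(\|v_-(s_1)\|+\|v_+(s_2)\|)$.

Repeating this step on successive horizontal lines, we continue $u$ to a holomorphic solution in $\re r>0$, locally bounded uniformly in $\omega$. By the equation its values lie in the domain of $\Lambda$. The same applies to $u_0$, whose continuation represents the dilatation of $\psi_0$. Since $u\to u_0$ on the ray, Vitali's theorem gives $u\to u_0$ locally uniformly.

For $\re s\le0$ the number of steps needed to reach the real axis is bounded. On the ray, $\|v_\pm\|^2$ is bounded by the integral of $|x|^{-2}|\psi|^2+|\nabla\psi|^2+|x|^2|\nabla^2\psi|^2$ over a shell $|x|\asymp|r|$. By Hardy's inequality this is uniformly bounded and tends to zero with $r$. So for real $r\le1$ we have $\|u\|^2\le Cr$, and $\im\langle u,u'\rangle=\im\langle v,v_s\rangle\to0$ as $r\to0$. Green's identity for (\ref{radial}) now yields, for every $\rho>0$,
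\begin{equation}\label{green}
\Gamma\int_0^\rho\|u\|^2dr=\im\langle u(\rho),u'(\rho)\rangle .
\end{equation}

\subsection{The spectrum of $A(r)$}

Assume (T). Choose $\gamma>0$ such that $\Sigma+4\gamma<\Sigma_3$ and no two-cluster $\HH^a$ has spectrum in $(\Sigma,\Sigma+4\gamma]$. We claim that for large real $r$
\begin{equation}\label{gap}
{\rm spec}\,A(r)\subset\big\{\lambda:|\lambda-\Sigma+Z_*/r|\le Cr^{-2}\big\}\cup[\Sigma+3\gamma,\infty).
\end{equation}
For $N=1$ this is evident, so let $N\ge2$. We regard $A(r)$ as an operator on the sphere of radius $r$, and put $\delta(x)=\min|x^a|$, the minimum being over two-cluster partitions. Apply (\ref{ims}) to radial functions $\theta((\rho-r)/\sqrt r)f$, with $\theta$ a fixed bump function. On their support $\pm(A(\rho)-A(r))\le Cr^{-1/2}(A(r)+C)$. For large $r$ and a fixed $\ell_0$ we get
\begin{equation}\label{sphere}
A(r)\ge\Sigma-o(1),\qquad A(r)\ge\Sigma+4\gamma-C\,{\bf 1}_{\delta\le\ell_0}.
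\end{equation}
The first inequality does not use (T).

Let $f$ be a normalized eigenfunction of $A(r)$ with eigenvalue $\lambda\le\Sigma+3\gamma$, and put $\tilde f=e^{\sqrt\gamma\,\delta}f$. Since $|\nabla\delta|\le1$, Agmon's identity gives $\langle\tilde f,(A(r)-\lambda-\gamma/2)\tilde f\rangle\le0$. With (\ref{sphere}) it follows that
\begin{equation}\label{agmon}
\|e^{\sqrt\gamma\,\delta}f\|_{H^1}\le C
\end{equation}
uniformly in $r$. The same bound holds for $L_kf$, where $L_k$ are the components of the total angular momentum, because these are eigenfunctions of norm at most $L$.

For a small fixed $c$ the regions $|x^a|\le cr$ of the sphere are disjoint, and in each of them $\delta=|x^a|$ and the two clusters are at a distance of order $r$. By (\ref{agmon}), one of them carries a part of the norm of $f$ that is bounded below. There we write $x=y+\sqrt{r^2-|y|^2}\,e$, with $y=x^a$ and $e\in S^2$. The surface measure is comparable with $r^2dy\,de$, and the Laplacian of the sphere is
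\[
\Delta_y-\frac{(y\cdot\nabla_y)^2+(d-2)\,y\cdot\nabla_y}{r^2}+\frac{\Delta_e}{r^2-|y|^2}.
\]
Here $-\Delta_e=L(L+1)-2\sum_kL^y_kL_k+\sum_k(L_k^y)^2$, where $L^y$ is the internal angular momentum. The potential between the clusters is $-Z_a/r+O(|y|/r^2)$.

Cut $f$ off smoothly to this region and call the result $f_a$. All the coefficients of $r^{-2}$ grow at most polynomially in $y$. Hence (\ref{agmon}) shows that $(\HH^a-Z_a/r-\lambda)f_a$ has size $O(r^{-2})\|f_a\|$ in $L^2(S^2;H^{-1}_y)$. By the spectral theorem, $\lambda+Z_a/r$ lies within $Cr^{-2}$ of a point of ${\rm spec}\,\HH^a$. This point can only be $\Sigma$, and then $Z_a=Z_*$. This proves (\ref{gap}).

For $r=\rho e^{i\alpha}$ the difference $A(r)-A(\rho)$ is $O(|\alpha|)$ relative to $A(\rho)+C$, both as an operator and as a form, uniformly in $\rho\ge1$. So for large $\rho$ and $|\alpha|\le\alpha_0$, the Riesz projection $P(r)$ of $A(r)$ for the circle $|\lambda-\Sigma|=\gamma$ is holomorphic and bounded, and $P(r)-P(\rho)=O(|\alpha|)$. In the sector $0\le\alpha\le\alpha_0/4$ we have
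\begin{equation}\label{P}
P'=O(\rho^{-1}),\qquad P''=O(\rho^{-2}),\qquad (A-\Sigma+Z_*/r)P=O(\rho^{-3/2}).
\end{equation}
The first two bounds are Cauchy estimates. The third operator is bounded for $0\le\alpha\le\alpha_0$, and is $O(\rho^{-2})$ for $\alpha=0$ by (\ref{gap}). The Phragm\'en-Lindel\"of theorem, applied to its product with $\exp(2s+is^2/\alpha_0)$, $s=\log r$, bounds it by $C\rho^{-2(1-\alpha/\alpha_0)}$.

\subsection{Three estimates on a contour}

Fix $\kappa<t_1<t_2<t_3<\sqrt{\kappa^2+\gamma}$ and put $\rho_j=t_j/\omega$. We work on the contour
\[
r(\rho)=\rho\,e^{i\varphi\theta(\omega\rho)},\qquad R\le\rho\le\rho_3,
\]
where $\theta$ is now smooth and non-decreasing, equal to $0$ up to $t_1$ and to $1$ from $t_2$ on. Dots denote $d/d\rho$ and primes $d/dr$. We have $\dot r=1+O(\varphi)$, $\ddot r=O(1/\rho)$ and, by (\ref{shift}), $E-E_0=O(\rho^{-2})$. We choose $\varphi$ small, then $R$ large, then $\omega$ small. Constants $C$ do not depend on $R$ or $\omega$. The case $\omega=0$, $u=u_0$ is included, with the contour $[R,\infty)$. Put
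\[
q(r)=\kappa^2-\frac{2Z_*}{r}-\omega^2r^2,\qquad q_+(\rho)=\max(q(\rho),0),
\]
\[
n(\rho)=\|u\|+\|u'\|,\qquad w=(1-P)u,\qquad K=R\sup_{[R-1,R]}n .
\]
For fixed $R$ the number $K$ stays bounded as $\omega\to0$.

The first estimate is
\begin{equation}\label{ell}
n(\rho)\le C\sup_{|\rho'-\rho|\le1}\|u(r(\rho'))\| .
\end{equation}
Indeed, along the contour (\ref{radial}) is an elliptic equation on $X$. Its principal part is $\Delta+O(\varphi)$ with uniformly Lipschitz coefficients, and its other terms are uniformly bounded from $H^1$ to $L^2$. We sum the interior $H^2$ estimate over balls of fixed size covering a shell, and use the Sobolev inequality in $\rho$.

The second estimate concerns $w$. By (\ref{radial}),
\[
w''=\big[q+2(A-\Sigma+Z_*/r)-2(E-E_0)\big]w-2P'u'-P''u .
\]
Since $\|P(\rho)w\|\le C\varphi\|w\|$, the gap (\ref{gap}) gives $\re\,\dot r^2\langle w,(A(r)-\Sigma)w\rangle\ge2\gamma\|w\|^2$ for small $\varphi$. Also $q(\rho)\ge q_+-\gamma-C/R$. Thus
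\[
\re\langle w,\ddot w\rangle\ge(q_++2\gamma)\|w\|^2-C\rho^{-1}n\|w\| .
\]
Let $m(\rho)>0$ be a weight with $m(R)\ge1$, such that $h=\rho^{-1/2}m$ satisfies
\begin{equation}\label{super}
\ddot h\le(q_++\gamma)h ,
\end{equation}
and such that $\NN=\sup n/m$, taken over the contour, is finite. If $\omega>0$, suppose also that $\|w\|\le C\NN h$ at $\rho_3$. Then
\begin{equation}\label{w}
\|w\|\le C(\NN+K)\rho^{-1/2}m .
\end{equation}
To see this, consider a positive interior maximum of $\|w\|/h$. There the second derivative of $\|w\|$ is at most $(q_++\gamma)\|w\|$ and at least $(q_++2\gamma)\|w\|-C\NN h$, so $\gamma\|w\|\le C\NN h$. At $R$ the quotient is at most $K$. For $\omega=0$ we have $n\to0$ at infinity, since $\psi_0\in H^2$, and we argue with $h+\epsilon$ and let $\epsilon\to0$.

The weights will be built from
\[
\Phi(\rho)=\int_R^\rho p,\qquad p(\rho)=\int_\rho^{\rho+1}\sqrt{q_+}\,.
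\]
As $\dot q=O(1/\rho)$, we have $p^2=q_++O(1/\rho)$ and $\dot p=O(\rho^{-1/2})$. Moreover $\Phi-\int_R^\rho\sqrt{q_+}$ is bounded. Hence, for large $R$, (\ref{super}) holds for $m=1$, $e^{-\Phi}$ and $\rho^{1/6}e^{-\Phi}$. For $\omega=0$ it also holds for $m=e^{-\beta(\rho-R)}$ with $\beta^2\le\kappa^2+\gamma/2$. It is preserved by positive linear combinations.

The third estimate concerns $Pu$. Let $U$ solve Kato's equation $U'=[P',P]U$, $U(R)=1$, along the contour \cite{kato}. It is unitary on the real part. On the rest, which has length $O(1/\omega)$ and on which $P'=O(\omega)$, both $U$ and $U^{-1}$ are bounded. If $f=Pf$, then $(U^{-1}f)'=U^{-1}Pf'$. Define
\[
z_0=U^{-1}Pu,\qquad z_1=U^{-1}P(u'-P'w).
\]
Using $PP'P=0$ and $u'-w'=P'u+Pu'$ we find
\[
z_0'=z_1+2U^{-1}PP'w,\qquad z_1'=U^{-1}P\big(u''+P'^2u-P'^2w-P''w\big).
\]
By (\ref{radial}), (\ref{P}) and (\ref{w}), this gives
\begin{equation}\label{system}
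\|z_0'-z_1\|+\|z_1'-qz_0\|\le C(\NN+K)\rho^{-3/2}m .
\end{equation}

We solve (\ref{system}) by variation of constants. Let $f_\pm$ be two solutions of one scalar equation $f''=(q+O(\rho^{-2}))f$, with $f_+f_-'-f_+'f_-=2$. Define vectors $c_\pm$ by $z_0=c_+f_++c_-f_-$ and $z_1=c_+f_+'+c_-f_-'$. Then
\begin{equation}\label{var}
\begin{split}
\|c_\pm\|&\le C\big(|f_\mp|+|f_\mp'|\big)\,n,\\
\|\dot c_\pm\|&\le C\big(|f_\mp|+|f_\mp'|\big)(\NN+K)\rho^{-3/2}m .
\end{split}
\end{equation}

\subsection{The unperturbed state}

We need the behaviour of $u_0$ at infinity. Bounds of the same form for atomic densities are known from \cite{ahl}. For $\omega=0$ we take $f_\pm=q^{-1/4}\exp(\mp\int_R^\rho\sqrt q)$, so that $|f_\pm|+|f_\pm'|\le Ce^{\mp\Phi}$ and $c_-(\infty)=0$.

Let $m=e^{-\Phi}+\epsilon$, for which $\NN$ is finite. We integrate $\dot c_+$ from $R$ and $\dot c_-$ from infinity. Since $e^\Phi m$ increases and $e^{-\Phi}m$ decreases, (\ref{var}) and (\ref{w}) give $\|u_0\|\le C(K+R^{-1/2}\NN)m$. By (\ref{ell}), $\NN\le C(K+R^{-1/2}\NN)$, so $\NN\le CK$ for large $R$. Letting $\epsilon\to0$ we get $n\le CKe^{-\Phi}$.

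We may now use $m=e^{-\Phi}$. Then $c_+$ has a limit $c_\infty$, which is linear in $\psi_0$, and $\|u_0\|=(\|c_\infty\|+o(1))f_+$. Define the constant $b$ by $\int_R^\rho\sqrt q=\kappa\rho-\nu\log\rho+b+o(1)$. The limit (\ref{anc}) therefore exists, and
\begin{equation}\label{Ac}
\AAA[\psi_0]=\kappa^{-1}e^{-2b}\|c_\infty\|^2 .
\end{equation}

If $c_\infty=0$, take $m=e^{-\beta(\rho-R)}+\epsilon e^{-\Phi}$ with $\beta^2=\kappa^2+\gamma/2$. Both functions $e^{\pm\Phi}m$ now decrease, and we integrate both $\dot c_\pm$ from infinity. We get $\NN\le CK$ again, uniformly in $\epsilon$. Thus
\begin{equation}\label{fast}
\AAA[\psi_0]=0\quad\Longrightarrow\quad n(\rho)=O\big(e^{-\rho\sqrt{\kappa^2+\gamma/2}}\,\big).
\end{equation}

\subsection{The width}

For $\omega>0$ the function $q$ has a simple zero $r_0=\kappa/\omega+O(1)$. Following Langer \cite{olver}, put
\[
S=\int_R^{r_0}\sqrt q,\qquad \tfrac23\,\xi^{3/2}=\int_r^{r_0}\sqrt q ,
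\]
with $\xi>0$ for $r<r_0$ and $\xi$ analytic through $r_0$. We take
\begin{align*}
f_+&=\sqrt\pi\,e^{-S}(-\xi')^{-1/2}\big({\rm Bi}(\xi)+i\,{\rm Ai}(\xi)\big),\\
f_-&=2\sqrt\pi\,e^{S}(-\xi')^{-1/2}{\rm Ai}(\xi).
\end{align*}
Their Wronskian is $2$, and they solve $f''=(q-\frac12\{\xi,r\})f$, where $\{\xi,r\}$ is the Schwarzian derivative.

On the contour $|\xi'|\asymp\omega^{1/3}$ and $\{\xi,r\}=O(\rho^{-2})$. For $\omega\rho\ge\kappa/2$ this holds because $\omega^{2/3}\xi$ is analytic in $(\omega r,\omega)$, with non-zero derivative in $\omega r$. For $\omega\rho\le\kappa/2$ it follows from $\xi'=-(q/\xi)^{1/2}$, where $q\asymp1$ and $\xi\asymp\omega^{-2/3}$.

Let $\Theta=0$ for $\rho\le\rho_1$, and $\Theta=\im\int_{r_0}^r\sqrt{-q}$ beyond. It does not decrease, since there $-q$ and $\dot r$ have small non-negative arguments. The asymptotics of the Airy functions give
\begin{equation}\label{airy}
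|f_\pm|+|f_\pm'|\le C\rho^{1/6}e^{\mp(\Phi+\Theta)} .
\end{equation}
The factor $\rho^{1/6}$ is needed only near $r_0$. At $\rho_1$ we have
\begin{equation}\label{flux}
|f_\pm|+|f_\pm'|\le Ce^{\mp S},\qquad \im(\bar f_+f_+')=e^{-2S}.
\end{equation}
At fixed $\rho$, the functions $f_\pm$ and $f_\pm'$ tend as $\omega\to0$ to those of Section 4.4.

We choose $m=\rho^{1/6}e^{-\Phi}$. The outgoing condition enters through (\ref{ext}). Apply it to $\psi$ times a radial cut-off that rises from $0$ to $1$ on $[\rho_2,\rho_3]$. The term on ${\cal B}$ vanishes. The commutator contains only radial derivatives, and its norm is at most $C\omega(\int_{\rho_2}^{\rho_3}n^2)^{1/2}$. Since $\Phi$ is constant on this interval, the Sobolev inequality gives
\begin{equation}\label{end}
n(\rho)\le C\omega^{1/2}\NN\,m(\rho_3)\qquad(\rho\ge\rho_3).
\end{equation}
This is the condition at $\rho_3$ required for (\ref{w}).

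By (\ref{var}), (\ref{airy}) and (\ref{end}),
\[
\|\dot c_+\|\le C(\NN+K)\rho^{-7/6}e^{\Theta},\qquad
\|\dot c_-\|\le C(\NN+K)\rho^{-7/6}e^{-2\Phi-\Theta},
\]
and $\|c_-\|\le C\NN\omega^{1/6}e^{-2\Phi-\Theta}$ at $\rho_3$. We integrate $\dot c_+$ forwards and $\dot c_-$ backwards. For $\rho'\le\rho$ we obtain
\begin{equation}\label{cpm}
\begin{split}
\|c_+(\rho)-c_+(\rho')\|&\le C(\NN+K)\,\rho'^{\,-1/6}e^{\Theta(\rho)},\\
\|c_-(\rho)\|&\le C(\NN+K)\,\rho^{-1/6}e^{-2\Phi(\rho)-\Theta(\rho)} .
\end{split}
\end{equation}
Also $\|c_+(R)\|\le CK$. Together with (\ref{w}) this gives $\|u\|\le C(K+R^{-1/6}\NN)m$ on the contour. By (\ref{ell}) and (\ref{end}), $\NN\le C(K+R^{-1/6}\NN)$. We now fix $R$ so large that $\NN\le CK$. Then $\NN$ stays bounded as $\omega\to0$.

It remains to evaluate (\ref{green}) at $\rho_1$. On $[R,\rho_1]$ we have $\Phi\ge c(\rho-R)$. Dominated convergence therefore gives $\int_0^{\rho_1}\|u\|^2\to\|\psi_0\|^2=1$.

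At $\rho_1$ we have $\Phi=S+O(1)$. So $w=O(\omega^{1/3}e^{-S})$ and $u'=O(\omega^{-1/6}e^{-S})$, while $c_-f_-$ and $c_-f_-'$ are $O(\omega^{1/6}e^{-S})$. There $P$ is orthogonal and $U$ is unitary, so (\ref{flux}) gives
\[
\im\langle u,u'\rangle=\big(\|c_+(\rho_1)\|^2+O(\omega^{1/6})\big)e^{-2S}.
\]
For fixed $\rho'$ the vector $c_+(\rho')$ tends to its value for $\omega=0$, because $u\to u_0$. The first line of (\ref{cpm}) then shows that $c_+(\rho_1)\to c_\infty$. Hence
\begin{equation}\label{G}
\Gamma=\big(\|c_\infty\|^2+o(1)\big)e^{-2S}.
\end{equation}

To compute $S$ we split the integral at $\rho=\omega^{-1/2}$. Below this point the term $\omega^2r^2$ contributes $O(\omega^{1/2})$, so the integral is $\kappa\rho-\nu\log\rho+b+o(1)$. Above it, put $k=(\kappa^2-\omega^2r^2)^{1/2}$. The region $\kappa-\omega r\le\omega^{3/4}$ contributes $O(\omega^{1/8})$ to the integrals of $\sqrt q$, $k$ and $1/(rk)$. Elsewhere $\sqrt q=k-Z_*/(rk)+O(r^{-2}k^{-3})$, and the error integrates to $O(\omega^{1/2})$. Finally,
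\[
\int_\rho^{\kappa/\omega}k\,dr=\frac{\pi\kappa^2}{4\omega}-\kappa\rho+o(1),\qquad
\int_\rho^{\kappa/\omega}\frac{dr}{rk}=\frac1\kappa\log\frac{2\kappa}{\omega\rho}+o(1).
\]
Adding the parts we find
\[
S=\frac{\pi I}{2\omega}-\nu\log\frac{2\kappa}\omega+b+o(1).
\]
With (\ref{Ac}) and (\ref{G}) this is (\ref{width}), and (B) is proved.

Condition (T) was used only to obtain (\ref{gap}). Without it, the first inequality in (\ref{sphere}) shows that (\ref{gap}) holds with $\Sigma-\epsilon$ in place of $\Sigma$, $Z_*=0$ and $\gamma=\epsilon/4$, for any $0<\epsilon<I$. In this case $P=0$. The same derivation gives $\Gamma=o(e^{-\pi(I-\epsilon)/\omega})$, which completes the proof of (A).

\section{Perturbations - the prefactor and the large orders}

We prove (C) first for the excited levels. Let $\psi_0$ be a normalized eigenfunction with $\AAA[\psi_0]=0$ and $\kappa\le1$, and take $m=e^{-\sqrt{\gamma/2}\,(\rho-R)}$. By (\ref{fast}), $\NN$ is finite for every $R$. The estimates (\ref{ell}), (\ref{w}) and (\ref{system}) hold for $\omega=0$ uniformly in $\kappa\le1$. Integrating (\ref{system}) from infinity, with $|q|\le\kappa^2+C/R$, we get $\|z_0\|\le C(\kappa^2+R^{-1})(\NN+K)m$. Hence
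\[
\NN\le CK+C(\kappa^2+R^{-1/2})\NN .
\]
So there are $R$ and $\kappa_0$, independent of the level, such that $\NN\le CK$ whenever $\kappa\le\kappa_0$. The number $K$ is controlled by $\|\psi_0\|_{H^2}$, which is uniformly bounded. These eigenfunctions are thus bounded in $H^2$ and decay uniformly. They form a precompact set in $L^2$, which cannot contain an infinite orthonormal family. Only finitely many levels have $\kappa>\kappa_0$, and the first part of (C) follows.

For a neutral atom or a positive ion this covers infinitely many levels. Indeed, Zhislin's trial functions, a ground state of the core times a distant spherical shell, all have the angular momentum of the core.

Now suppose that no species of fermions has more particles than spin states. Then symmetric spatial functions are allowed for the system and for all its clusters. So the $\varepsilon_a$ are the same as for distinguishable particles, and a ground state is a spin vector times a function $\psi_0>0$. The lower bound we need is of the type proved in \cite{cs}, and it has a short direct proof.

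Choose a two-cluster $a$ with $\varepsilon_a=\Sigma$. Let $\phi(y)\ge0$ be the Dirichlet ground state of $\HH^a$ in a ball so large that its energy is at most $\Sigma+\epsilon$ (take $\phi=1$ if $N=1$). Extended by zero, it satisfies $\HH^a\phi\le(\Sigma+\epsilon)\phi$ weakly. On its support the potential between the clusters tends to zero as $|x_a|\to\infty$. Hence the positive function
\[
j(t)=t\int_{S^2}de\int dy\,\phi(y)\,\psi_0(y+te)
\]
satisfies $j''\le\kappa_\epsilon^2j$ for large $t$, with $\kappa_\epsilon^2=\kappa^2+4\epsilon$. Thus $(j'+\kappa_\epsilon j)e^{-\kappa_\epsilon t}$ does not increase. If it became negative, $je^{\kappa_\epsilon t}$ would tend to $-\infty$. So $je^{\kappa_\epsilon t}$ does not decrease, and $j\ge ce^{-\kappa_\epsilon t}$. For $8\epsilon<\gamma$ this is incompatible with the decay in (\ref{fast}). Therefore $\AAA>0$, and (C) is proved. This applies to the ground states of helium, the helium-like ions, H$^-$, Ps$^-$ and H$_2^+$.

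For (D) we use the dispersion relation of Simon and of Bender and Wu \cite{simon,bw}. By Schur's lemma the matrix (\ref{matrix}) is scalar. Its only zero $E(g)=E_0+O(g)$ is simple, so it is analytic for small $g$ with $\im g>0$ and continuous up to the real axis. For $g<0$ we may let $\varphi\to0$. Then $E(g)$ is the only eigenvalue of the self-adjoint operator $\HH-\frac12g|x|^2$ near $E_0$, and it is real. By reflection, $E$ is analytic in a disc $|g|\le\omega_0^2$ cut along the positive axis. Cauchy's formula gives
\[
E(g)=-\frac1\pi\int_0^{\omega_0}\frac{\Gamma(\omega)\,\omega\,d\omega}{\omega^2-g}+E_{\rm reg}(g),
\]
with $E_{\rm reg}$ analytic in the open disc. By (A), $E(g)$ has an asymptotic series as $g\to0^-$, with coefficients
\[
e_k=-\frac1\pi\int_0^{\omega_0}\Gamma(\omega)\,\omega^{-2k-1}d\omega+O(C^k).
\]
For large $k$ the integral is concentrated near $\omega=0$. Inserting (\ref{width}) we obtain (\ref{large}).

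These $e_k$ are the Rayleigh-Schr\"odinger coefficients for the perturbation $-\frac12g|x|^2$. Indeed, the terms of the formal eigenvector decay exponentially, so its truncations are approximate eigenvectors to any order for $g<0$. By (\ref{gauge}), multiplication by the power series of $e^{-i\omega|x|^2/2}$ turns it into the formal eigenvector of $\HH+\omega D$, with the same formal eigenvalue. This proves (D). In particular the series diverges for every $\omega\ne0$ when $\AAA>0$.

We can compare with \cite{pop} by taking hydrogen in atomic units. There $\kappa=1/n$ and $\nu=n$, with $n$ now the principal quantum number. The Laguerre functions give $\AAA=(2/n)^{2n+1}/[2n\,(n+l)!\,(n-l-1)!]$, and so
\[
e_1=-\frac{n^2}{4}\big[5n^2+1-3l(l+1)\big],\qquad
\Gamma\sim\frac{(4/n^2\omega)^{2n}\,e^{-\pi/(2n^2\omega)}}{n^3\,(n+l)!\,(n-l-1)!}.
\]
The first values are shown in Table 1. The sums in \cite{pop} run over bound states only, which explains why they stay below $|e_1|$.

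\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $l$ & $\epsilon^{(2)}$ of \cite{pop} & $-e_1$ & leading term of $\Gamma$\\
\hline
1 & 0 & 1.0749 & $3/2$ & $16\,\omega^{-2}e^{-\pi/(2\omega)}$\\
2 & 0 & 18.7055 & $21$ & $\frac1{16}\,\omega^{-4}e^{-\pi/(8\omega)}$\\
2 & 1 & 13.8500 & $15$ & $\frac1{48}\,\omega^{-4}e^{-\pi/(8\omega)}$\\
\hline
\end{tabular}
\end{center}
\caption{\it Second order coefficients and widths of the lowest hydrogen levels}
\end{table}

The present Hubble constant is $\omega\approx5.6\times10^{-35}$ in atomic units. For helium $I\approx0.90$, so $\pi I/\omega\approx5\times10^{34}$. The decay is far too slow to be observed.

\section{Concluding remarks}

We have treated the gravitational term of the Schr\"odinger picture beyond all orders of perturbation theory, for a Coulomb system with any number of particles. Every level below the threshold becomes a resonance whose width is at most $e^{-\pi(I-o(1))/\omega}$. For the levels covered by (C) we have $\omega\log\Gamma\to-\pi I$, which is the activation law with temperature $\omega/\pi$. The interactions enter the leading term only through $I$, the constant $Z_*$ of the two fragments, and the coefficient $\AAA$ of the flat-space wave function. The same three numbers fix the divergence of the perturbation series.

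The results concern the non-relativistic equation without the radiation field. For ground states with three or more electrons, formula (\ref{width}) holds under (T), but we have not proved that $\AAA\neq0$. When (T) fails we have only the upper bound in (A).

\end{document}
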